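# Maximal statistically independent families

Claude

*Autonomous unpublished manuscript*

*Abstract.* We study maximal families of subsets of $\omega$ that are independent with respect to asymptotic density. We prove in ZFC that such a family can be compact, that $\mathfrak b\le\mathfrak i_*\le\mathfrak i_{1/2}\le\mathfrak i$, that $\mathfrak i_\rho$ does not depend on $\rho$, and that $\mathrm{non}(\mathcal M)=\aleph_1$ implies $\mathfrak i_*=\aleph_1$. Above a threshold which is at most $\mathrm{non}(\mathcal M)$, we determine all possible sizes of these families. We answer two questions of Keith and Leonetti, and we obtain $\mathrm{Con}(\mathfrak i_*<\mathrm{non}(\mathcal M))$.

## 1 Introduction

For $X\subseteq\omega$ and $n>0$, let $d_n(X)=|X\cap n|/n$. The limit $d(X)$ of this sequence, if it exists, is the *density* of $X$. The set $X$ is *moderate* if $d_n(X)$ is eventually bounded away from $0$ and $1$. Asking independent families to obey the product rule of probability gives the following variants of the independence number $\mathfrak i$. We refer to [2] for the classical cardinal characteristics.

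**Definition 1.1** ([3], [8]). A family $\mathcal I$ of moderate sets is

- *$*$-independent* if $\displaystyle\lim_{n\to\infty}\frac{d_n(\bigcap F)}{\prod_{A\in F}d_n(A)}=1$ for every nonempty finite $F\subseteq\mathcal I$;
- *$d$-independent* if, in addition, all its members have a density;
- *$\rho$-independent*, where $0<\rho<1$, if, in addition, all these densities equal $\rho$.

We write $\mathrm{sp}_*$, $\mathrm{sp}_d$, $\mathrm{sp}_\rho$ for the sets of sizes of maximal families of each kind, and $\mathfrak i_*$, $\mathfrak i_d$, $\mathfrak i_\rho$ for their minima.

Brendle, Halbeisen, Klausner, Lischka and Shelah [3] showed that $\mathfrak i_*$ and $\mathfrak i_{1/2}$ are at least $\mathrm{cov}(\mathcal N)$. They also proved $\mathrm{Con}(\mathfrak i_{1/2}<2^{\aleph_0})$ and $\mathrm{Con}(\mathrm{cof}(\mathcal N)<\mathfrak i_{1/2})$. Valderrama [14] proved that $\mathfrak i_*=\aleph_1$ after adding Cohen reals to a model of CH. To our knowledge, $2^{\aleph_0}$ was the only ZFC upper bound known for these cardinals.

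Keith and Leonetti [8] constructed maximal $d$-independent families without the Baire property. They asked whether all maximal $d$-independent families are irregular in this way, or at least non-Borel. They also asked whether it is consistent that none of them consists of sets of density $1/2$.

Our main theorem describes the three spectra without reference to density. It uses two notions.

**Definition 1.2.** An uncountable cardinal $\kappa$ is a *$G_\delta$-cardinal* if there is $Z\subseteq2^\omega$ of size $\kappa$ such that $2^\omega\setminus Z$ is a union of at most $\kappa$ many $G_\delta$ sets.

**Definition 1.3.** For $h:\omega\to\omega\setminus2$, let $\mathfrak b(h)$ be the least size of a set $Y\subseteq\prod_nh(n)$ such that every element of $\prod_nh(n)$ agrees infinitely often with some member of $Y$. We call $h$ *fast* if $\frac1n\log_2\log_2h(n)\to\infty$, and *slow* if this quotient tends to $0$.

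Any nonmeager $Y$ has this property, so $\max\{\mathfrak b,\mathfrak b(h)\}\le\mathrm{non}(\mathcal M)$.

**Theorem 1.4.** *Let $h$ be fast, $0<\rho<1$ and $\kappa\ge\max\{\mathfrak b,\mathfrak b(h)\}$. Then*
$$\kappa\in\mathrm{sp}_*\iff\kappa\in\mathrm{sp}_d\iff\kappa\in\mathrm{sp}_\rho\iff\kappa\text{ is a $G_\delta$-cardinal.}$$

In Section 2 we show that $\mathrm{sp}_\rho=\mathrm{sp}_d\subseteq\mathrm{sp}_*$, and we answer the second question of Keith and Leonetti negatively. In Section 3 we show that every $\kappa\in\mathrm{sp}_*$ is a $G_\delta$-cardinal, and that $\kappa\ge\max\{\mathfrak b,\mathfrak b(h)\}$ for every slow $h$. Thus the hypothesis of Theorem 1.4 is necessary except for the gap between slow and fast functions. We do not determine the spectra inside this gap.

In Section 4 we prove Theorem 1.4. The same construction gives a *compact* maximal $d$-independent family and a *compact* maximal $*$-independent family, so the first question of Keith and Leonetti also has a negative answer. In contrast, Miller [10] proved that a maximal independent family is never analytic. The idea of altering the members of a given family on almost disjoint sets comes from the Borel maximal eventually different family of Horowitz and Shelah [7] and its compact version by Schrittesser [13]. Here we must control all finite products of members, and use fewer than $2^{\aleph_0}$ many alterations when $\kappa<2^{\aleph_0}$.

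In Section 5 we deduce that $\mathfrak i_*\le\mathfrak i$, and that $\mathrm{non}(\mathcal M)=\aleph_1$ implies $\mathfrak i_*=\aleph_1$. The latter contains Valderrama's theorem. It may be compared with Pelayo Gómez's recent proof that $\mathfrak d=\aleph_1$ implies $\mathfrak a=\aleph_1$ [12], which we do not use.

## 2 Changing densities

We call $I_n=[2^n,2^{n+1})$ the $n$-th *block*. For a real function $u$ defined on $I_n$, let
$$\|u\|_n=2^{-n}\max_{2^n\le N\le2^{n+1}}\Big|\sum_{2^n\le k<N}u(k)\Big|.$$
A bounded $u:\omega\to\mathbb R$ is *null* if $\frac1N\sum_{k<N}u(k)\to0$. This is equivalent to $\|u\|_n\to0$.

Write $A^1=A$ and $A^0=\omega\setminus A$. By moderacy and inclusion–exclusion, $*$-independence says that for distinct members $A_0,\dots,A_{m-1}$ and all $s\in2^m$,
$$d_N\Big(\bigcap_{i<m}A_i^{s(i)}\Big)=\prod_{i<m}d_N\big(A_i^{s(i)}\big)+o(1).\tag{1}$$

Let $\mathcal I^\cap$ be the set of finite intersections of members of $\mathcal I$, including $\omega$. We say that $X$ is *$\rho$-free over $\mathcal I$* if $(1_X-\rho)1_B$ is null for all $B\in\mathcal I^\cap$. For $*$-independent $\mathcal I$, this holds exactly when $d(X)=\rho$, $X\notin\mathcal I$ and $\mathcal I\cup\{X\}$ is $*$-independent. By the strong law of large numbers, there are $\rho$-free sets over every countable family. Hence all our maximal families are uncountable.

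**Definition 2.1.** A set $A$ is *steady* if $\max_{2^n\le N\le2^{n+1}}|d_N(A)-d_{2^n}(A)|\to0$.

Every set with a density is steady. Suppose that $\mathcal I$ is $d$-independent, that $A_0,\dots,A_{m-1}\notin\mathcal I$ are distinct steady sets, and that $\mathcal I\cup\{A_i:i<m\}$ is $*$-independent. Let $C=\bigcap_iA_i^{s(i)}$ and $p_n=\prod_id_{2^n}(A_i^{s(i)})$. Applying (1) at $N$ and at $2^n$ and subtracting, we get
$$\|(1_C-p_n)1_B\|_n\to0\qquad\text{for all }B\in\mathcal I^\cap.\tag{2}$$

A single set is enough to enforce steadiness. Let $E=\bigcup_nI_{2n}$.

**Lemma 2.2.** *If $\mathcal I$ is $d$-independent, then $\mathcal I\cup\{E\}$ is $*$-independent. If $E$ belongs to a $*$-independent family, then all other members of that family are steady.*

*Proof.* For $n\ge2$, both $E$ and its complement have at least $2^{n-2}$ elements below $2^n$, so $E$ is moderate. For $B\in\mathcal I^\cap$ the function $1_B-d(B)$ is null. Since $1_E$ is constant on blocks, $(1_B-d(B))1_E$ is null too. This gives the first statement.

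Now let $A\ne E$ be such that $\{A,E\}$ is $*$-independent. Let $E_n$ be whichever of $E$ and $\omega\setminus E$ is disjoint from $I_n$. By (1), uniformly for $2^n\le N\le2^{n+1}$,
$$|A\cap E_n\cap N|=d_N(A)\,|E_n\cap N|+o(2^n).$$
Neither cardinality depends on $N$, and $|E_n\cap N|\ge2^{n-2}$. So $A$ is steady. ∎

For sets with a density, the next lemma is contained in the proof of [8, Theorem 2.6]. For an atomless probability measure $\mu$ on $2^\omega$ with full support, put $\Phi_\mu(v)=\mu\{w:w\le_{\rm lex}v\}$. This function maps each cylinder $[s]$, $s\in2^m$, onto a closed interval of length $\mu[s]$. These intervals tile $[0,1]$, and their maximal length tends to $0$ as $m\to\infty$.

**Lemma 2.3.** *Let $\mathcal I$ be $d$-independent. Let $\mathcal K$ be an uncountable family of steady sets, disjoint from $\mathcal I$, such that $\mathcal I\cup\mathcal K$ is $*$-independent. Then for every $\rho\in(0,1)$ there is a $\rho$-free set over $\mathcal I$.*

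*Proof.* There are $\eta>0$ and distinct $A_0,A_1,\ldots\in\mathcal K$ such that each $d_N(A_i)$ is eventually in $[\eta,1-\eta]$. Let $\mu_n$ be the product measure whose $i$-th coordinate is $1$ with probability $d_{2^n}(A_i)$ if this number is in $[\eta,1-\eta]$, and with probability $1/2$ otherwise. Define $X$ by
$$X\cap I_n=\big\{k\in I_n:\Phi_{\mu_n}\big((1_{A_i}(k))_{i\in\omega}\big)\le\rho\big\}.$$

Fix $m$, and put $C_s=\bigcap_{i<m}A_i^{s(i)}$ for $s\in2^m$. Since $\mu_n[s]\le(1-\eta)^m$, there are $Q_n\subseteq Q_n'\subseteq2^m$ such that
$$\bigcup_{s\in Q_n}C_s\cap I_n\ \subseteq\ X\cap I_n\ \subseteq\ \bigcup_{s\in Q_n'}C_s$$
and the sums of $\mu_n[s]$ over $Q_n$ and over $Q_n'$ are both within $(1-\eta)^m$ of $\rho$. By (2), $\limsup_n\|(1_X-\rho)1_B\|_n\le(1-\eta)^m$ for every $B\in\mathcal I^\cap$. Now let $m\to\infty$. ∎

**Lemma 2.4.** *Let $\kappa\in\mathrm{sp}_d$, and let $R\subseteq(0,1)$ be nonempty with $|R|\le\kappa$. There is a maximal $d$-independent family of size $\kappa$ whose set of densities is $R$.*

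*Proof.* Let $\mathcal I$ be a maximal $d$-independent family of size $\kappa$. Classify its members by the least $m$ with $1/m\le d(A)\le1-1/m$. Split each infinite class into countably infinite pieces, and add the members of the finite classes to one piece. This partitions $\mathcal I$ into pieces $\{A_{\alpha,i}:i\in\omega\}$, $\alpha<\kappa$, such that the product measure $\mu_\alpha$ with parameters $d(A_{\alpha,i})$ is atomless. Put
$$u_\alpha(k)=\Phi_{\mu_\alpha}\big((1_{A_{\alpha,i}}(k))_{i\in\omega}\big).$$

For finite $F\subseteq\kappa$ and intervals $J_\alpha\subseteq[0,1]$, call $\{k:u_\alpha(k)\in J_\alpha\text{ for all }\alpha\in F\}$ a *box*. Its *volume* is the product of the lengths of the $J_\alpha$. For $s_\alpha\in2^m$, call $\bigcap_{\alpha\in F}\bigcap_{i<m}A_{\alpha,i}^{s_\alpha(i)}$ a *cell*.

A cell lies between the open and the closed box with sides $\Phi_{\mu_\alpha}([s_\alpha])$, and its density is their volume. A box lies between two finite unions of cells whose densities are as close as we like to its volume. Therefore the density of a box is its volume, and each cell differs from a box by a set of density zero. It follows that
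$$X\text{ is $\rho$-free over }\mathcal I\iff(1_X-\rho)1_B\text{ is null for every box }B.\tag{3}$$

Write $R=\{\rho_\alpha:\alpha<\kappa\}$, and let $\nu_\alpha$ be the product measure with constant parameter $\rho_\alpha$. Choose $w_\alpha(k)\in2^\omega$ with $\Phi_{\nu_\alpha}(w_\alpha(k))=u_\alpha(k)$. Let $\mathcal J$ consist of the sets
$$A'_{\alpha,i}=\{k:w_\alpha(k)(i)=1\}.$$
Each cell of $\mathcal J$ lies between an open and a closed box of volume $\prod_{\alpha\in F}\nu_\alpha[s_\alpha]$, so it has this density. Thus the sets $A'_{\alpha,i}$ are distinct, $d(A'_{\alpha,i})=\rho_\alpha$, and $\mathcal J$ is $d$-independent.

The functions $u_\alpha$ are obtained from $\mathcal J$ exactly as they were from $\mathcal I$, so (3) also holds for $\mathcal J$. Hence, for every $\rho$, the two families have the same $\rho$-free sets, and $\mathcal J$ is maximal. ∎

**Theorem 2.5.** *For every $\rho\in(0,1)$ we have $\mathrm{sp}_\rho=\mathrm{sp}_d\subseteq\mathrm{sp}_*$. In particular, $\mathfrak i_*\le\mathfrak i_d=\mathfrak i_\rho$.*

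*Proof.* Lemma 2.4 with $R=\{\rho\}$ gives $\mathrm{sp}_d\subseteq\mathrm{sp}_\rho$. Now let $\mathcal I$ be a maximal $\rho$-independent family. Extend $\mathcal I$ to a maximal $d$-independent family, and extend $\mathcal I\cup\{E\}$ to a maximal $*$-independent family. In both cases the added sets are steady, in the second case by Lemma 2.2. By Lemma 2.3 there are only countably many of them, so both extensions have size $|\mathcal I|$. ∎

There are $d$-independent families of size $2^{\aleph_0}$ (see [8], or Theorem 4.5 below). So Lemma 2.4 removes the hypothesis $\mathrm{cov}(\mathcal N)=2^{\aleph_0}$ from [8, Theorem 2.9].

**Corollary 2.6.** *Every nonempty subset of $(0,1)$ is the set of densities of a maximal $d$-independent family.*

## 3 Necessary conditions

By Theorem 2.5, the restrictions that we prove for $\mathrm{sp}_*$ apply to all three spectra.

**Proposition 3.1.** *Every $\kappa\in\mathrm{sp}_*$ is a $G_\delta$-cardinal.*

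*Proof.* Let $\mathcal I\subseteq\mathcal P(\omega)=2^\omega$ be a maximal $*$-independent family. For nonempty finite $F\subseteq\mathcal I$ and $m\ge1$, let $G_{F,m}$ consist of all $X\notin F$ such that
$$\Big|d_n\big(X\cap\textstyle\bigcap F\big)-d_n(X)\prod_{A\in F}d_n(A)\Big|>1/m\quad\text{for infinitely many }n.$$
This is a $G_\delta$ set disjoint from $\mathcal I$. So is the collection of sets that are not moderate. By maximality, these sets cover $2^\omega\setminus\mathcal I$. ∎

**Proposition 3.2.** $\mathfrak b\le\mathfrak i_*$.

*Proof.* Let $\mathcal I$ be an uncountable $*$-independent family of size less than $\mathfrak b$. There is $\theta\in(0,1)$ such that infinitely many $A\in\mathcal I$ satisfy $\limsup_N|2d_N(A)-1|\le\theta$. Choose pairwise disjoint sets $F_m$ of such members with $|F_m|=m$, and put $x_m=\prod_{A\in F_m}(2\cdot1_A-1)$.

Let $B=\bigcap F\in\mathcal I^\cap$. For almost all $m$ we have $F\cap F_m=\emptyset$, and then (1) gives
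$$\limsup_N\frac1N\Big|\sum_{k<N}x_m(k)1_B(k)\Big|\le\theta^m.$$
For these $m$ we have $\limsup_n\|x_m1_B\|_n\le3\theta^m$. So there is $f_B\in\omega^\omega$ such that, for almost all $m$, $\|x_m1_B\|_n\le4\theta^m$ whenever $n\ge f_B(m)$.

Take a strictly increasing $f$ that eventually dominates every $f_B$. Let $x\in\{\pm1\}^\omega$ equal $x_m$ on $I_n$ whenever $f(m)\le n<f(m+1)$. Then every $x1_B$ is null, so $x^{-1}(1)$ is $1/2$-free over $\mathcal I$. ∎

We will use the maximal form of Hoeffding's inequality [6]. If $w(k)$, $k\in I_n$, are independent random variables of mean zero, each ranging in an interval of length at most $2$, then
$$\Pr(\|w\|_n\ge\epsilon)\le2\exp(-\epsilon^22^{n-1}).\tag{4}$$
The next proof adapts the list decoding argument of Monin and Nies [11].

**Proposition 3.3.** *If $h$ is slow, then $\mathfrak b(h)\le\mathfrak i_*$.*

*Proof.* Since $h$ is slow, there is a nondecreasing unbounded sequence of integers $1\le\lambda_n\le n+1$ such that, for large $n$, we have $h(i)\le2^{2^{n/2}}$ for all $i<(n+1)\lambda_n$. Split $\omega$ into consecutive intervals $K_n$ of length $\lambda_n$, and put $\Sigma_n=\prod_{i\in K_n}h(i)$. Then $|\Sigma_n|^{\lambda_n}=2^{o(2^n)}$.

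Choose $c_\sigma\in\{\pm1\}^{I_n}$, for $\sigma\in\Sigma_n$, independently and uniformly at random. Call $\sigma$ *bad for $B$* if $\|c_\sigma1_B\|_n\ge2/\sqrt{\lambda_n}$. By (4), the probability that some $B\subseteq I_n$ has at least $\lambda_n$ bad elements is at most
$$2^{2^n}\,|\Sigma_n|^{\lambda_n}\,2^{\lambda_n}e^{-2^{n+1}},$$
which tends to $0$. So, for large $n$, we can fix the $c_\sigma$ so that every $B$ has fewer than $\lambda_n$ bad elements in $\Sigma_n$.

Let $\mathcal I$ be an infinite $*$-independent family of size less than $\mathfrak b(h)$. For $B\in\mathcal I^\cap$, choose $y_B\in\prod_ih(i)$ that agrees somewhere on $K_n$ with each $\sigma\in\Sigma_n$ bad for $B$, for all large $n$. This is possible because $|K_n|=\lambda_n$. Some $y\in\prod_ih(i)$ is eventually different from every $y_B$. Let $x=c_{y\restriction K_n}$ on $I_n$. For each $B$, only finitely many $y\restriction K_n$ are bad for $B$, so $x1_B$ is null. Hence $x^{-1}(1)$ is $1/2$-free over $\mathcal I$. ∎

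## 4 Constructing maximal families

We start from a family of characters, and let each member copy a guess on a sparse set of blocks. A test attached to the member decides when copying is safe.

View $2^\omega$ as a vector space over $\mathbb F_2$. Let $m_n=\lfloor n/2\rfloor$. For $s\in2^{m_n}$ and $k\in I_n$ with binary expansion $k=\sum_ik_i2^i$, put
$$\chi_s(k)=(-1)^{\sum_{i<m_n}s(i)k_i}.$$
Characters are used in a similar way in [8, Remark 1.2]. We have $\chi_s\chi_t=\chi_{s+t}$. If $s\ne0$, then $\chi_s$ has period $2^{m_n}$ and sums to zero over a period, so
$$\|\chi_s\|_n\le2^{-n/2}.\tag{5}$$
For $y\in\{\pm1\}^\omega$, let $\gamma_n(y)=\max_{s\in2^{m_n}}\|y\chi_s\|_n$, and let $s_n(y)$ be the lexicographically first $s$ attaining this maximum.

Fix a fast $h$. Choose a nondecreasing unbounded sequence of integers $0\le\ell_j\le j/2$ such that $a_j=(\ell_j+1)8^{\ell_j}$ satisfies $(j+1)a_j\le\log_2\log_2h(j)$ for large $j$. Split $\omega$ into consecutive intervals $\Lambda_j$ of length $a_j$, and put $W_j=\bigcup_{n\in\Lambda_j}I_n$. Every $n\in\Lambda_j$ satisfies $j\le n<(j+1)a_j$. Hence $m_n\ge\ell_j$, and
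$$2^{|W_j|}\le h(j)\quad\text{for large }j.\tag{6}$$
Split $\Lambda_j$ further into sets $\Lambda_{j,\sigma}$, $\sigma\in\{\pm1\}^{\ell_j}$, each of size $(\ell_j+1)4^{\ell_j}$.

Given $y$, the *type* of $n\in\Lambda_j$ is the pair $(\lfloor\ell_j\gamma_n(y)\rfloor,\ s_n(y)\restriction\ell_j)$. There are at most $(\ell_j+1)2^{\ell_j}$ types. So we can choose distinct numbers
$$n(y,j,\tau)\in\Lambda_{j,\,y\restriction\ell_j}\qquad(\tau\in2^{\ell_j})$$
which all have the same type. Denote this type by $(i_j(y),t_j(y))$. We make the choice depend only on $y\restriction\ell_j$ and $y\restriction W_j$. This step will let many members share the guess $y$ while working on different blocks.

There are three kinds of *tests* $T$, each with a *score* $q(y,T,j)\le\ell_j$.

- The *basic test* has score $\lfloor\ell_j/(i_j(y)+1)\rfloor$.
- A *point test* is a point $v\in2^\omega$. Its score is the length of the longest common initial segment of $t_j(y)$ and $v$.
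- A *$G_\delta$ test* is a decreasing sequence $(U_r)_{r\in\omega}$ of open sets with $U_0=2^\omega$. Its score is the largest $r\le\ell_j$ with $[t_j(y)]\subseteq U_r$.

**Definition 4.1.** A *system* consists of a linearly independent set $Z\subseteq2^\omega$, a set $\mathcal T$ of tests, and a triple $(y_z,T_z,L_z)\in\{\pm1\}^\omega\times\mathcal T\times\mathcal P(\omega)$ for each $z\in Z$, such that:

- **(S1)** $\mathcal T$ contains the basic test and all points of $\mathrm{span}(Z)$. The union of the sets $\bigcap_rU_r$, over the $G_\delta$ tests in $\mathcal T$, is exactly $2^\omega\setminus\mathrm{span}(Z)$.
- **(S2)** If $L_z$ is infinite, then $q(y_z,T_z,j)\to\infty$ as $j\to\infty$ in $L_z$.
- **(S3)** For every $x\in\{\pm1\}^\omega$ there are $y$ and an infinite $S\subseteq\omega$ such that $x\restriction W_j=y\restriction W_j$ for all $j\in S$, and the following holds. Whenever $T\in\mathcal T$ and $q(y,T,\cdot)$ is unbounded on $S$, there is $z\in Z$ with $y_z=y$, $T_z=T$ and $L_z\cap S$ infinite.

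Fix a system, and put $n_z(j)=n(y_z,j,z\restriction\ell_j)$. Then
$$z\ne z'\ \Longrightarrow\ n_z(j)\ne n_{z'}(j)\text{ for large }j.\tag{7}$$
Indeed, if $y_z\ne y_{z'}$, these numbers eventually lie in different sets $\Lambda_{j,\sigma}$. If $y_z=y_{z'}$, they eventually correspond to different $\tau$.

Define $g_z\in\{\pm1\}^\omega$ as follows. Let $g_z(0)=1$, and let $g_z=\chi_{z\restriction m_n}$ on $I_n$, except in the following cases, where $n=n_z(j)$ for some $j\in L_z$.

- If $T_z$ is the basic test, let $g_z=y_z$ on $I_n$.
- If $T_z$ is a point $v$ and $s_n(y_z)\ne v\restriction m_n$, let $g_z=\chi_{s_n(y_z)}$ on $I_n$.
- If $T_z$ is a $G_\delta$ test, let $g_z=\chi_{s_n(y_z)}$ on $I_n$.

In these cases we say that $z$ *acts at* $n$. For finite $F\subseteq Z$, write $g_F=\prod_{z\in F}g_z$.

**Lemma 4.2.** *If $F\ne\emptyset$, then $g_F$ is null.*

*Proof.* If no member of $F$ acts at $n$, then $g_F=\chi_{(\sum F)\restriction m_n}$ on $I_n$. Since $\sum F\ne0$, (5) applies to all large such $n$.

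By (7), at most one member of $F$ acts at any large $n$. So fix $z\in F$ that acts infinitely often, and consider the large $n=n_z(j)$ at which it acts. With $w=\sum(F\setminus\{z\})\in\mathrm{span}(Z)$, we have $g_F=g_z\chi_{w\restriction m_n}$ on $I_n$.

If $T_z$ is the basic test, then by (S2),
$$\|g_F\|_n\le\gamma_n(y_z)\le\frac{i_j(y_z)+1}{\ell_j}\le\frac1{q(y_z,T_z,j)}\to0.$$

Otherwise $g_F=\chi_{s_n(y_z)+w\restriction m_n}$ on $I_n$. By (5), it suffices to show that $s_n(y_z)=w\restriction m_n$ for only finitely many of these $n$. Suppose not. Then $t_j(y_z)\subseteq w$ for infinitely many $j\in L_z$, and the scores at these $j$ tend to infinity.

If $T_z$ is a point $v$, it follows that $w=v$. This is impossible, because $z$ does not act when $s_n(y_z)=v\restriction m_n$. If $T_z=(U_r)_r$, it follows that $w\in\bigcap_rU_r$, contradicting (S1). ∎

**Lemma 4.3.** *For every $x\in\{\pm1\}^\omega$, one of the following holds.*

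1. *There is $z\in Z$ such that $g_z=x$ on infinitely many blocks.*
2. *There are a finite $F\subseteq Z$ and $\delta>0$ such that, for infinitely many $n$, the restriction $g_F\restriction I_n$ is a character $\chi_s$ with $\|x\chi_s\|_n\ge\delta$.*

*Proof.* Take $y$ and $S$ from (S3). Suppose first that $\liminf_{j\in S}i_j(y)/\ell_j=0$. Then the score of the basic test is unbounded on $S$. The corresponding $z$ in (S3) satisfies $g_z=y=x$ on $I_{n_z(j)}$ for all $j\in L_z\cap S$, which gives the first alternative.

Otherwise there is $\delta>0$ with $i_j(y)\ge\delta\ell_j$ for almost all $j\in S$. By compactness there is $v\in2^\omega$ such that each initial segment of $v$ is extended by $t_j(y)$ for infinitely many $j\in S$. If $v\in\mathrm{span}(Z)$, let $T=v$. If not, let $T\in\mathcal T$ be a $G_\delta$ test with $v\in\bigcap_rU_r$. In both cases the score of $T$ is unbounded on $S$, so (S3) gives a corresponding $z$. For almost all $n$ in the infinite set $D=\{n_z(j):j\in L_z\cap S\}$ we have
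$$\|x\chi_{s_n(y)}\|_n=\gamma_n(y)\ge\delta.$$

If $z$ acts at infinitely many $n\in D$, the second alternative holds with $F=\{z\}$. If not, then $T=v\in\mathrm{span}(Z)$, and $s_n(y)=v\restriction m_n$ for almost all $n\in D$. Choose a finite $F\subseteq Z$ with $v=\sum F$. By our assumption on $z$ and by (7), no member of $F$ acts at any large $n\in D$. For these $n$ we have $g_F=\chi_{v\restriction m_n}=\chi_{s_n(y)}$ on $I_n$, as required. ∎

**Proposition 4.4.** *The family $\mathcal I=\{g_z^{-1}(1):z\in Z\}$ is $1/2$-independent and has size $|Z|$. It is a maximal $d$-independent family, and $\mathcal I\cup\{E\}$ is a maximal $*$-independent family.*

*Proof.* The indicator of $\bigcap_{z\in F}g_z^{-1}(1)$ is $\prod_{z\in F}(1+g_z)/2$. By Lemma 4.2 this set has density $2^{-|F|}$, which proves the first statement.

By Lemma 2.2, it remains to show that there is no steady $X\notin\mathcal I$ for which $\mathcal I\cup\{X\}$ is $*$-independent. Suppose there is, and let $u=1_X-d_{2^n}(X)$ on $I_n$. Each $g_F$ is a linear combination of indicators of members of $\mathcal I^\cap$. So, by (2), $ug_F$ is null for every finite $F\subseteq Z$. Since $X$ is moderate, there is $\eta>0$ with $|u(k)|\ge\eta$ for large $k$.

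Choose independent random signs $x(k)$ with means $u(k)$, and put
$$\epsilon_n=\max\big\{\|(x-u)w\|_n:\ w=u\text{ or }w=\chi_s\text{ for some }s\in2^{m_n}\big\}.$$
By (4) and the Borel–Cantelli lemma, $\epsilon_n\to0$ almost surely. Fix such an $x$ and apply Lemma 4.3. In the first alternative, for infinitely many $n$,
$$\|ug_z\|_n=\|ux\|_n\ge\|u^2\|_n-\epsilon_n\ge\eta^2-\epsilon_n.$$
In the second, $\|ug_F\|_n\ge\delta-\epsilon_n$ for infinitely many $n$. Both are contradictions. ∎

It remains to build systems. Identify $\omega$ with $2^{<\omega}$, and let $P\subseteq2^\omega$ be the set of characteristic functions of branches. Then $P$ is linearly independent and homeomorphic to $2^\omega$. The set $P_r$ of sums of at most $r$ elements of $P$ is compact, and $\mathrm{span}(P)=\bigcup_rP_r$.

**Theorem 4.5.** *There is a compact $1/2$-independent family $\mathcal I$ of size $2^{\aleph_0}$ that is maximal among $d$-independent families. Moreover, $\mathcal I\cup\{E\}$ is a compact maximal $*$-independent family.*

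*Proof.* Let $Z=P$. Let $\mathcal T$ consist of the basic test, all points of $2^\omega$, and the $G_\delta$ test with $U_r=2^\omega\setminus P_r$ for $r\ge1$. Then (S1) holds. Topologize $\mathcal T$ as $2^\omega$ with two isolated points added. The product $\{\pm1\}^\omega\times\mathcal T$ is a Cantor space, so there is a homeomorphism $z\mapsto(y_z,T_z)$ from $P$ onto it. Define $L_z$ recursively by
$$j\in L_z\iff q(y_z,T_z,j)>|L_z\cap j|.$$
This gives (S2). Also, $L_z$ is infinite whenever the score is unbounded, so (S3) holds with $y=x$ and $S=\omega$.

For each $n$, the restriction $g_z\restriction I_n$ depends only on the kind of $T_z$ and on a fixed finite number of coordinates of $z$, of $y_z$ and, for a point test, of $T_z$. So $z\mapsto g_z$ is continuous, and the family in Proposition 4.4 is compact. ∎

**Lemma 4.6.** *If $\kappa$ is a $G_\delta$-cardinal, there is a linearly independent $Z\subseteq2^\omega$ of size $\kappa$ such that $2^\omega\setminus\mathrm{span}(Z)$ is a union of at most $\kappa$ many $G_\delta$ sets.*

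*Proof.* Take $Z\subseteq P$ of size $\kappa$ with $P\setminus Z=\bigcup_{\alpha<\kappa}G_\alpha$, where each $G_\alpha$ is $G_\delta$. If $C_0,\dots,C_r$ are pairwise disjoint clopen subsets of $P$, addition is continuous and injective on $C_0\times\dots\times C_r$. It is therefore a homeomorphism onto a compact set, and so
$$(G_\alpha\cap C_0)+C_1+\dots+C_r$$
is $G_\delta$. There are at most $\kappa$ such sets, and by linear independence their union is $\mathrm{span}(P)\setminus\mathrm{span}(Z)$. The remaining set $2^\omega\setminus\mathrm{span}(P)$ is also $G_\delta$. ∎

*Proof of Theorem 1.4.* By Theorem 2.5 and Proposition 3.1, it suffices to show that every $G_\delta$-cardinal $\kappa\ge\max\{\mathfrak b,\mathfrak b(h)\}$ belongs to $\mathrm{sp}_d$. Lemma 4.6 gives $Z$ and $\mathcal T$, both of size $\kappa$, satisfying (S1).

By (6), there is $Y\subseteq\{\pm1\}^\omega$ of size at most $\mathfrak b(h)$ such that every $x\in\{\pm1\}^\omega$ agrees with some $y\in Y$ on infinitely many of the sets $W_j$. Let $\mathcal B\subseteq\omega^\omega$ be an unbounded family of increasing functions of size $\mathfrak b$. Fix a bijection $z\mapsto(y_z,T_z,f_z)$ from $Z$ onto $Y\times\mathcal T\times\mathcal B$, and put
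$$L_z=\{j:f_z(q(y_z,T_z,j))>j\}.$$
Then (S2) holds.

To check (S3), given $x$, choose $y\in Y$ such that $S=\{j:x\restriction W_j=y\restriction W_j\}$ is infinite. Suppose that $T\in\mathcal T$ has unbounded score on $S$. Choose $j_0<j_1<\cdots$ in $S$ with $q(y,T,j_r)\ge r$. Some $f\in\mathcal B$ satisfies $f(r)>j_r$ for infinitely many $r$. If $z$ corresponds to $(y,T,f)$, then $j_r\in L_z$ for all these $r$.

Thus we have a system, and Proposition 4.4 gives $\kappa\in\mathrm{sp}_d$. ∎

## 5 Comparison with classical invariants

Let $\mathfrak a_e$ be the least size of a maximal eventually different family in $\omega^\omega$.

**Lemma 5.1.** *$\aleph_1$, $\mathfrak i$ and $\mathfrak a_e$ are $G_\delta$-cardinals.*

*Proof.* Hausdorff [5] proved that $2^\omega$ is the union of a strictly increasing sequence $(H_\alpha:\alpha<\omega_1)$ of $G_\delta$ sets. Let $Z$ consist of one point from each $H_{\alpha+1}\setminus H_\alpha$. Each $H_\alpha\cap Z$ is countable, so the sets $H_\alpha\setminus Z$ are $G_\delta$. Their union is $2^\omega\setminus Z$.

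Let $\mathcal I$ be a maximal independent family. A set $X$ lies outside $\mathcal I$ exactly when there are a finite $F\subseteq\mathcal I$, $s\in2^F$, $e\in2$ and $n\in\omega$ such that
$$X\notin F\quad\text{and}\quad X^e\cap\bigcap_{A\in F}A^{s(A)}\subseteq n.$$
Each of these $|\mathcal I|$ conditions defines a $G_\delta$ set.

If $\mathcal F$ is a maximal eventually different family, then $\omega^\omega\setminus\mathcal F$ is the union of the $G_\delta$ sets $\{f\ne g:\exists^\infty n\ f(n)=g(n)\}$, $g\in\mathcal F$. Finally, $\omega^\omega$ is homeomorphic to a subset of $2^\omega$ with countable complement. ∎

**Corollary 5.2.** *For every $\rho\in(0,1)$,*
$$\max\{\mathfrak b,\mathrm{cov}(\mathcal N)\}\le\mathfrak i_*\le\mathfrak i_\rho=\mathfrak i_{1/2}\le\min\{\mathfrak i,\mathfrak a_e\}.$$
*If $\mathrm{non}(\mathcal M)=\aleph_1$, then $\mathfrak i_*=\mathfrak i_\rho=\aleph_1$.*

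*Proof.* The first inequality follows from Proposition 3.2 and [3], and the middle relations are Theorem 2.5. We have $\mathrm{non}(\mathcal M)\le\mathrm{cof}(\mathcal M)\le\mathfrak i$ by [1]. Also $\mathrm{non}(\mathcal M)\le\mathfrak a_e$, since for fewer than $\mathrm{non}(\mathcal M)$ functions there is one eventually different from all of them (see [2]). Now apply Lemma 5.1 and Theorem 1.4. ∎

In particular, $\mathfrak i_*=\aleph_1$ in the Cohen, Sacks and Miller models. Theorem 1.4 and Proposition 3.2 also give an exact value under a mild hypothesis.

**Corollary 5.3.** *If $\mathfrak b(h)\le\mathfrak i_*$ for some fast $h$, then $\mathfrak i_*=\mathfrak i_{1/2}$, and their value is the least $G_\delta$-cardinal that is at least $\max\{\mathfrak b,\mathfrak b(h)\}$.*

The reference to $G_\delta$-cardinals cannot be dropped, because $\mathrm{add}(\mathcal N)=\mathrm{cof}(\mathcal N)<\mathfrak i_{1/2}$ is consistent [3, Lemma 3.9]. On the other hand, using $\mathfrak b(h)$ in place of $\mathrm{non}(\mathcal M)$ gives the following separation. The preservation argument is the usual one for $\sigma$-centered forcing, as in [4] and [14].

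**Corollary 5.4.** $\mathrm{Con}(\mathfrak i_*=\mathfrak i_{1/2}<\mathrm{non}(\mathcal M))$.

*Proof.* Assume CH, fix a fast $h$, and iterate eventually different forcing $\omega_2$ times with finite support. The extension satisfies $\mathfrak b=\aleph_1$ and $\mathrm{non}(\mathcal M)=\aleph_2$ [9]. By Theorem 1.4 and Lemma 5.1, it is enough to show that the ground model elements of $\prod_nh(n)$ witness $\mathfrak b(h)\le\aleph_1$.

Every real is added by a proper initial segment $\mathbb P$ of the iteration. A finite support iteration of $\sigma$-centered forcings of length less than $(2^{\aleph_0})^+$ is $\sigma$-centered (see [4, proof of Theorem 3.4]). So $\mathbb P=\bigcup_i Q_i$ with each $Q_i$ centered.

Let $\dot x$ be a $\mathbb P$-name for an element of $\prod_nh(n)$, and let $e:\omega\to\omega$ take every value infinitely often. Since $Q_{e(n)}$ is centered, there is $y(n)<h(n)$ such that no condition in $Q_{e(n)}$ forces $\dot x(n)\ne y(n)$. Then no condition forces $\dot x$ to be eventually different from $y$. ∎

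We do not know whether ZFC proves $\mathfrak i_*=\mathfrak i_{1/2}$. By Corollary 5.3, a counterexample must satisfy $\mathfrak i_*<\mathfrak b(h)$ for every fast $h$.
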